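\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[Complex-ellipticity and hyperplane vanishing]{Complex-ellipticity and hyperplane vanishing:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arroyo-Rabasa recently proved that, for a real-elliptic first-order operator $\A(D)$, three properties coincide: complex-ellipticity, vanishing on hyperplanes, and a uniform bound on the number of directions $\zeta$ for which $\im\A(\zeta)$ contains a given non-zero vector. We give a short, self-contained proof based on linear algebra and Cauchy's inequality on the unit circle. The directions attached to one vector are turned into independent solutions of a single linear equation, which are then counted by their Taylor polynomials. The proof needs no algebraic or integral geometry, and it gives an explicit bound.
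\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\A(D)$ be a homogeneous differential operator with constant coefficients on $\R^n$. How strongly a measure of the form $\A(D)u$ can concentrate depends on the way the spaces $\im\A(\zeta)$ move with the frequency $\zeta$. For elliptic operators, Dirac masses are excluded exactly when these spaces have trivial intersection, which is Van Schaftingen's cancellation condition~\cite{VS}. To exclude all sets of zero $(n-1)$-dimensional measure by the method of~\cite{ADHR}, one needs the stronger property of \emph{vanishing on hyperplanes}:
\[
  \bigcap_{V\in\mathrm{Gr}(n,n-1)}\ \bigcup_{\zeta\in V}\im\A(\zeta)=\{0\}.
\]

The main theorem of Arroyo-Rabasa~\cite{AR} says that a real-elliptic first-order operator has this property if and only if it is complex-elliptic (see Theorem~\ref{thm:main}). It is the starting point for the dimensional estimates and plane-wave decompositions in that paper. Its difficult part is a finiteness statement: for a complex-elliptic operator and a vector $f\neq0$, only a bounded number of directions $\zeta$ satisfy $f\in\im\A(\zeta)$. The proof in~\cite{AR} uses the dimension theory of projective varieties, a Hartogs extension on a two-dimensional complex cone, and B\'ezout's theorem. A Crofton-type inequality and the stratification of real algebraic sets then lead to hyperplane vanishing.

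The purpose of this note is to prove the whole theorem without any of these tools. Suppose that $\A(\zeta_i)a_i=f$ for pairwise non-parallel vectors $\zeta_1,\dots,\zeta_m$. After rescaling, we may assume that $b\cdot a_i=1$ for one vector $b$ and all $i$. The $m$ independent functions $a_i\e^{\zeta_i\cdot x}$ then solve the \emph{same} linear equation
\[
  \A(D)u=(b\cdot u)\,f .
\]
If $m$ is large, some combination of them vanishes to high order at the origin, and its first Taylor term is a polynomial $p$ of high degree with $\A(D)p=0$ (see Lemma~\ref{lem:count}). This is impossible: at a maximum point of $|p(z)|\e^{-|z|^2/2}$ in $\C^n$, the polynomial behaves like an exponential of large complex frequency, which a complex-elliptic operator cannot annihilate (see Lemma~\ref{lem:degree}).

\section{Set-up}

Let $E,F$ be finite-dimensional real inner product spaces, with $M=\dim E\ge1$. Their complexifications $E_\C,F_\C$ carry the induced Hermitian norms. We consider operators of order $k\ge1$ and their symbols,
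\begin{equation}\label{eq:A}
  \A(D)=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad
  \A(\xi)=\sum_{|\alpha|=k}\xi^\alpha A_\alpha,\qquad A_\alpha\in\mathcal L(E,F).
\end{equation}
For $k=1$ we write $\A(D)=\sum_{j=1}^nA_j\partial_j$, and $\A(\xi)a$ is bilinear in $(\xi,a)$. The product $\xi\cdot z=\sum_j\xi_jz_j$ is also bilinear on $\C^n$. Polynomials on $\R^n$ are identified with their extensions to $\C^n$, where $\partial_j$ means $\partial/\partial z_j$.

\begin{definition}[Ellipticity]
Let $\K$ be $\R$ or $\C$. We call $\A(D)$ \emph{$\K$-elliptic} if $\A(\xi)$ is injective on $\K\otimes E$ whenever $\xi\in\K^n\smallsetminus\{0\}$.
\end{definition}

If $\A(D)$ is $\C$-elliptic, compactness of the unit spheres provides $c_\A>0$ with
\begin{equation}\label{eq:coercive}
  |\A(\xi)a|\ge c_\A|\xi|^k|a|\qquad\text{for all }\xi\in\C^n,\ a\in E_\C .
\end{equation}
Smith~\cite{Smith} deduced from Hilbert's Nullstellensatz that the kernel of such an operator consists of polynomials of bounded degree; see also~\cite[Thm.~2.6]{BDG}. Gmeineder and Rai\c{t}\u{a}~\cite{GR} showed that for $n\ge2$ complex-ellipticity implies cancellation, and that the converse holds for first-order elliptic operators in the plane. In dimension two, cancellation is the same as the following condition from~\cite{AR}.

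\begin{definition}[Vanishing on hyperplanes]
We say that $\A(D)$ is \emph{vanishing on hyperplanes} if, for each $f\in F\smallsetminus\{0\}$, there is a linear hyperplane $V\subset\R^n$ such that $f\notin\im\A(\zeta)$ for all $\zeta\in V$.
\end{definition}

For $f\in F$, we denote the set of its \emph{characteristic directions} by
\[
  \Sigma_f=\{\zeta\in S^{n-1}: f\in\im\A(\zeta)\}.
\]
The result to be proved is the following.

\begin{theorem}[{Arroyo-Rabasa~\cite[Thm.~2.3]{AR}}]\label{thm:main}
For a first-order operator $\A(D)$ of the form~\eqref{eq:A}, these conditions are equivalent:
\begin{enumerate}
  \item[(i)] $\A(D)$ is $\C$-elliptic;
  \item[(ii)] $\A(D)$ is $\R$-elliptic and vanishing on hyperplanes;
  \item[(iii)] $\A(D)$ is $\R$-elliptic, and there is an integer $r\ge1$, depending only on $\A$, such that $\#\Sigma_f\le r$ for all $f\in F\smallsetminus\{0\}$.
\end{enumerate}
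\end{theorem}

Condition (iii) is printed in~\cite{AR} for all $f\in F$. Since $\Sigma_0$ is the whole sphere, the zero vector must be excluded, as it is in the proof given there. Our argument yields the explicit value
\begin{equation}\label{eq:r}
  r=2M\binom{n+d_\A}{n},\qquad\text{where}\quad
  d_\A=\bigg\lfloor\frac{4}{c_\A^{2}}\Big(\sum_{j=1}^n\|A_j\|\Big)^{2}\bigg\rfloor .
\end{equation}
It also applies to operators of higher order, which are treated in~\cite[Cor.~2.4]{AR} by reduction to first order.

\begin{corollary}\label{cor:high}
If $\A(D)$ is $\C$-elliptic, of any order $k\ge1$, then it is vanishing on hyperplanes and $\sup_{f\neq0}\#\Sigma_f<\infty$.
\end{corollary}

Several ingredients below have a history. Apart from its explicit constant, Lemma~\ref{lem:degree} is contained in Smith's theorem. The use of a Gaussian weight to obtain algebraic information in high degree goes back to Quillen~\cite{Quillen}, who worked with integrals rather than maxima, and the weighted translation in our proof is the usual one on the Bargmann--Fock space~\cite{Bargmann}. Bounding a solution space through lowest-order Taylor terms is classical for systems of finite type; see~\cite{Spencer} and~\cite[Thm.~1]{Kruglikov}. The implication (ii)$\Rightarrow$(i) is the computation of~\cite{AR} in complex notation, and its planar case is in~\cite{GR}. To our knowledge, what is new is the reduction of (iii) to a single linear equation, together with the maximum-point proof of the degree bound. None of the cited results is used in the proofs.

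\section{Auxiliary lemmas}

Throughout this section, $\A(D)$ is $\C$-elliptic and of first order, and $d_\A$ is as in~\eqref{eq:r}. We first bound the degree of polynomial solutions, and then use this bound to count directions.

\begin{lemma}[Degree bound]\label{lem:degree}
If $p:\C^n\to E_\C$ is a non-zero homogeneous polynomial of degree $d$ with $\A(D)p=0$, then $d\le d_\A$.
\end{lemma}

\begin{proof}
Let $z\in\C^n$ be a point where $|p(z)|\e^{-|z|^2/2}$ is largest, and put $a=p(z)\neq0$. By homogeneity, the function $t\mapsto t^d\e^{-t^2|z|^2/2}$ on $(0,\infty)$ is largest at $t=1$, so $|z|^2=d$. Consider the entire function
\[
  q(h)=\e^{-\bar z\cdot h}\,p(z+h),\qquad h\in\C^n .
\]
Since $|z+h|^2=|z|^2+2\re(\bar z\cdot h)+|h|^2$, the choice of $z$ gives
\begin{equation}\label{eq:q}
  |q(h)|\le \e^{|h|^2/2}\,|a|\qquad\text{for all }h\in\C^n .
\end{equation}
Cauchy's inequality on the unit circle of the $j$-th coordinate axis yields $|\partial_jq(0)|\le\sqrt{\e}\,|a|\le2|a|$. On the other hand, $\partial_jp(z)=\bar z_ja+\partial_jq(0)$, and hence
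\[
  0=\A(D)p(z)=\A(\bar z)a+\sum_{j=1}^nA_j\,\partial_jq(0).
\]
By~\eqref{eq:coercive}, it follows that $c_\A\sqrt d\,|a|\le|\A(\bar z)a|\le2|a|\sum_j\|A_j\|$. Thus $d\le d_\A$.
\end{proof}

\begin{lemma}[Counting directions]\label{lem:count}
Let $f\in F\smallsetminus\{0\}$, and let $\zeta_1,\dots,\zeta_m\in\R^n\smallsetminus\{0\}$ be pairwise non-parallel vectors with $f\in\im\A(\zeta_i)$ for every $i$. Then $m\le M\binom{n+d_\A}{n}$.
\end{lemma}

\begin{proof}
Write $f=\A(\zeta_i)a_i$ with $a_i\in E$. The $a_i$ are non-zero, so there is $b\in E$ such that $t_i=b\cdot a_i\neq0$ for all $i$. Replacing $(\zeta_i,a_i)$ by $(t_i\zeta_i,a_i/t_i)$, we may assume that $b\cdot a_i=1$. The $\zeta_i$ remain non-parallel, and in particular distinct. The functions $u_i(x)=a_i\e^{\zeta_i\cdot x}$ are linearly independent, because the scalar exponentials $b\cdot u_i=\e^{\zeta_i\cdot x}$ are. Moreover, $\A(D)u_i=\e^{\zeta_i\cdot x}f=(b\cdot u_i)f$. Every $u$ in their span therefore satisfies
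\begin{equation}\label{eq:one}
  \A(D)u=(b\cdot u)\,f .
\end{equation}

The $E$-valued polynomials of degree at most $d_\A$ form a space of dimension $M\binom{n+d_\A}{n}$. If $m$ exceeds this number, the span contains some $u\neq0$ whose Taylor polynomial of degree $d_\A$ at the origin is zero. As $u$ is analytic, its Taylor series has a first non-zero homogeneous term $p$, of some degree $d>d_\A$. The term of degree $d-1$ on the left of~\eqref{eq:one} is $\A(D)p$, whereas the right-hand side has no terms of degree below $d$. So $\A(D)p=0$, contradicting Lemma~\ref{lem:degree}.
\end{proof}

\section{Proofs of the main results}

Lemma~\ref{lem:count} gives the difficult implication. For the other two, we use that a hyperplane can avoid finitely many lines, and that a complex zero of the symbol produces a circle of real frequencies which every hyperplane meets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
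We show that (i)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i).

\medskip
\noindent\emph{Step 1: (i) $\Rightarrow$ (iii).}
A $\C$-elliptic operator is $\R$-elliptic. For $f\neq0$, Lemma~\ref{lem:count} shows that $\Sigma_f$ lies on at most $M\binom{n+d_\A}{n}$ lines through the origin. Each line meets the sphere twice, so (iii) holds with $r$ as in~\eqref{eq:r}.

\medskip
\noindent\emph{Step 2: (iii) $\Rightarrow$ (ii).}
Let $f\neq0$. Since $\Sigma_f$ is finite, there is $\nu\in S^{n-1}$ orthogonal to none of its elements. If $f\in\im\A(\zeta)$, then $\zeta\neq0$ and $\zeta/|\zeta|\in\Sigma_f$, so $\zeta$ does not lie in the hyperplane $\nu^\perp$.

\medskip
\noindent\emph{Step 3: (ii) $\Rightarrow$ (i).}
Assume (ii), and suppose that $\A(\xi)a=0$ for some non-zero $\xi\in\C^n$ and $a\in E_\C$. The coefficients are real, so $\A(\bar\xi)\bar a=0$ too. For $\lambda\in\C$ with $|\lambda|=1$, define the real vectors $\zeta_\lambda=\lambda\xi+\bar\lambda\bar\xi$ and $a_\lambda=\lambda a+\bar\lambda\bar a$. By bilinearity,
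\[
  \A(\zeta_\lambda)a_\lambda=\A(\xi)\bar a+\A(\bar\xi)a=:f\in F
\]
is independent of $\lambda$. Each of $\zeta_\lambda$ and $a_\lambda$ vanishes for at most two values of $\lambda$, so $f\neq0$ by $\R$-ellipticity. Given any hyperplane $\nu^\perp$, choose $\lambda$ with $\re(\lambda\,\xi\cdot\nu)=0$. Then $\zeta_\lambda\in\nu^\perp$ and $f\in\im\A(\zeta_\lambda)$. This contradicts vanishing on hyperplanes.
\end{proof}

\begin{remark}[Dependence of $r$]
The value~\eqref{eq:r} involves $c_\A$ and is far from optimal. Although the theorem does not require it, Hilbert's basis theorem removes this dependence. Fix $n,E,F$, and let $Z_d$ be the set of tuples $(A_1,\dots,A_n)$ for which $\A(D)$ is not injective on homogeneous polynomials of degree $d$. It is an algebraic set, defined by minors, and $Z_{d+1}\subset Z_d$ because derivatives of solutions are solutions. The sequence $(Z_d)$ is therefore constant from some index $d_0$ on. By Lemma~\ref{lem:degree}, no $\C$-elliptic operator belongs to $Z_{d_0}$. Hence $d_0$, which depends only on the dimensions, can replace $d_\A$ in both lemmas.
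\end{remark}

\subsection{Operators of higher order}
Only small changes to the two lemmas are needed when $k\ge2$.

\begin{proof}[Proof of Corollary~\ref{cor:high}]
Take $p,d,z,a,q$ as in the proof of Lemma~\ref{lem:degree}. From~\eqref{eq:q} and Cauchy's inequalities on the unit polydisc we get $|\partial^\beta q(0)|\le\beta!\,\e^{n/2}|a|$ for every multi-index $\beta$. Since $p(z+h)=\e^{\bar z\cdot h}q(h)$, we have
\[
  0=\A(D)p(z)=\big(\A(\bar z+D)q\big)(0).
\]
The operator $\A(\bar z+D)-\A(\bar z)$ has order at most $k$, and its coefficients are polynomials in $\bar z$ of degree less than $k$. So~\eqref{eq:coercive} and $|z|^2=d$ give $c_\A d^{k/2}\le C(1+\sqrt d)^{k-1}$, with $C$ depending only on $\A$. This bounds $d$ by an integer depending only on $\A$, which we use in place of $d_\A$.

In the proof of Lemma~\ref{lem:count}, choose $t_i\in\C$ with $t_i^k=b\cdot a_i$ and replace $(\zeta_i,a_i)$ by $(t_i\zeta_i,a_i/t_i^k)$. The new frequencies may be complex, but they are still distinct, and~\eqref{eq:one} holds on the complex span of the $u_i$. Counting complex dimensions and comparing terms of degree $d-k$ gives the same bound on $m$. Steps~1 and~2 above now apply unchanged.
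\end{proof}

\section{Examples}

We close by writing out equation~\eqref{eq:one} for one operator that is $\C$-elliptic and one that is not.

\subsection{The symmetric gradient}
Here $\A(\zeta)a=a\odot\zeta=\frac12(a\otimes\zeta+\zeta\otimes a)$. Let $f=\eta_1\odot\eta_2$ with $\eta_1,\eta_2\in\R^n$ independent, and choose $b$ with $b\cdot\eta_1=b\cdot\eta_2=1$. The characteristic lines $\R\eta_1$ and $\R\eta_2$ correspond to the solutions $\eta_2\e^{\eta_1\cdot x}$ and $\eta_1\e^{\eta_2\cdot x}$ of~\eqref{eq:one}.

\subsection{The Cauchy--Riemann operator}
Let $n=2$, identify $E=F=\R^2$ with $\C$, and take $\A(D)=\partial_1+i\partial_2$. For $f=b=1$, equation~\eqref{eq:one} reads $\A(D)u=\re u$. It has the infinitely many independent solutions
\[
  u_t(x)=(1+it)\exp\Big(\frac{x_1-tx_2}{1+t^2}\Big),\qquad t\in\R .
\]
This operator is $\R$-elliptic, but it annihilates $(x_1+ix_2)^d$ for every $d$. So the degree bound fails, and indeed $\Sigma_f$ is the whole circle.

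\end{document}
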